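\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathscr T_\nu}
\newcommand{\DD}{\mathscr D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Isolated singularities by truncation]
{Isolated Singularities for Stable L\'evy Operators:\\
an Elementary Proof by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

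\begin{abstract}
Let $L$ be a strictly $2s$-stable L\'evy operator on $\R^d$, with $2s<d$.
Dunst and Klimsiak showed that a positive distributional solution of $-Lu=u^p$ in
$D\setminus\{0\}$ solves $-Lu=u^p+k\delta_0$ in $D$, where $k\ge0$, and that $k=0$ if
$p\ge d/(d-2s)$. We give a short, self-contained proof of this theorem, based on a concave
truncation of the solution and on scaling. It uses no Green function, no stochastic process and
no potential theory. It also shows that the ellipticity and cone conditions of the original
statement can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A positive solution of an elliptic equation may blow up at an isolated point, but positivity
limits the trace that the singularity leaves in the equation. Theorems of B\^ocher type say that
this trace is a positive multiple of the Dirac mass. Dunst and Klimsiak \cite{DK} obtained such a
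theorem for anisotropic, non-symmetric stable operators by means of probabilistic potential theory.
In this note we derive their theorem directly from the formula defining the operator.

Fix $d\ge1$, $p>1$ and $s\in(0,1)$ with $2s<d$. Throughout, $D$ is a bounded open neighbourhood of
the origin in $\R^d$, $D_*:=D\setminus\{0\}$, and $B_r:=\{x:|x|<r\}$. The equation under study is
\begin{equation}
\label{eq.main}
-Lu=u^p\quad\text{in }\DD'(D_*).
\end{equation}
Here
\begin{equation}
\label{eq.L}
Lw(x)=b\cdot\nabla w(x)+\int_{\R^d}\bigl(w(x+y)-w(x)-y\cdot\nabla w(x)\mathbf 1_{B_1}(y)\bigr)\,\nu(dy)
\end{equation}
is a L\'evy operator, with drift $b\in\R^d$ and L\'evy measure $\nu$, which is strictly $2s$-stable:
\begin{equation}
\label{eq.scaling}
L[\eta(a\,\cdot)](x)=a^{2s}(L\eta)(ax),\qquad a>0,\quad \eta\in C_c^2(\R^d).
\end{equation}
By \cite[Theorem~14.3]{Sato}, there is then a finite positive measure $\lambda$ on the unit sphere
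such that
\begin{equation}
\label{eq.polar}
\nu(E)=\int_{\mathbb S^{d-1}}\int_0^\infty\mathbf 1_E(t\theta)\,\frac{dt}{t^{1+2s}}\,\lambda(d\theta)
\quad\text{for Borel }E\subset\R^d.
\end{equation}
Our only further assumption is that $\lambda\neq0$.

\subsection{Main result}

The natural class for \eqref{eq.main} is the tail space $\TT$ of \cite{DK}, recalled in
Definition~\ref{def.tail}. Theorem~\ref{th.main} states that a positive solution
$u\in\TT(D_*)\cap L^p_\loc(D_*)$ of \eqref{eq.main} lies in $\TT(D)\cap L^p_\loc(D)$, that
\[
-Lu=u^p+k\delta_0\quad\text{in }\DD'(D)
\]
for some $k\ge0$, and that $k=0$ as soon as
\[
p\ge d_s:=\frac{d}{d-2s}.
\]
This is \cite[Theorem~6.5]{DK}. It is proved there under the ellipticity condition
\[
\inf_{\xi\in\mathbb S^{d-1}}\int_{\mathbb S^{d-1}}|\xi\cdot\theta|^{2s}\,\lambda(d\theta)>0,
\]
and, if $s<1/2$, under the condition that the convex cone generated by
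$\operatorname{supp}\lambda$ is $\R^d$. We need neither, so one-sided operators and operators
acting in only some of the variables are included. The Green function representations and the
Dirichlet problem with measure data, which are also studied in \cite{DK}, are separate results and
are not treated here.

\subsection{Earlier work and the idea of the proof}

For the Laplacian the result goes back to Lions \cite{Lions} and Brezis--Lions \cite{BL}.
For nonlocal operators two methods have been used.

The first is analytic and was developed for $(-\Delta)^s$ by Chen--Quaas \cite{CQ}, Li--Wu--Xu
\cite{LWX} and Li--Liu--Wu--Xu \cite{LLWX}. One shows that the right-hand side has finite mass near
the origin and that the defect in the equation has the form $k\delta_0+c\cdot\nabla\delta_0$.
Comparison with the explicit fundamental solution then gives $c=0$ and $k\ge0$. The recent sharp
theorem of Li--Shen--Xie \cite{LSX} allows right-hand sides that change sign, and takes the
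theorem of \cite{LLWX} as an input.

The second method is probabilistic. It is due to Klimsiak \cite{K}, and it covers operators with
no explicit fundamental solution. Its version in \cite{DK} rests on
\begin{enumerate}
\item[\rm(i)] killed L\'evy processes and Dynkin's formula;
\item[\rm(ii)] Deny's compactness theorem and the Riesz decomposition of excessive functions;
\item[\rm(iii)] the equivalence of probabilistic and distributional harmonicity;
\item[\rm(iv)] polarity of points, and convergence results and lower bounds for Green functions.
\end{enumerate}

Both methods represent the solution by potentials. We use no representation, and prove instead
that the \emph{inequality} $-Lu\ge0$ extends across the origin. After a localization, we mollify
$u$ at scale $\eps$ and truncate it concavely at height $M$. The result is a supersolution outside
$\overline{B_\eps}$. Cutting this ball out of a test function therefore costs at most
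$CM\eps^{d-2s}$, which tends to zero if $M\to\infty$ slowly enough. Hence $-Lu$ is a positive
measure. This gives at one stroke the integrability of $u^p$, the absence of derivatives of
$\delta_0$, and the sign of $k$. One more test function shows that $k=0$ for $p\ge d_s$.

The individual devices are known. Truncating a supersolution in order to carry it across a set of
zero capacity is classical for local operators; see \cite[Chapter~7]{HKM} and, for distributional
supersolutions, D\'avila--Ponce \cite{DaP} and Dupaigne--Ponce \cite{DuP}. That scheme is our
model. For removability in the nonlocal energy setting, see \cite{BBK}. The concavity inequality
is that of Kato \cite{Kato} and C\'ordoba--C\'ordoba \cite{CC}. It serves in \cite{LLWX} to build
test functions, and in \cite{LSX}, where it is applied to mollified supersolutions, to improve
integrability. Testing with rescaled cut-offs when $p\ge d_s$ is in the spirit of Baras--Pierre
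\cite{BP}; compare \cite{AGHW} for $(-\Delta)^s$. The two lemmas of Section~\ref{sec3} are
shortened forms of \cite[Remarks~5.4 and~5.8, Lemma~5.5, Proposition~6.4]{DK}; we prove them in
full, using the same geometric ideas. Our contribution is the observation that, for a stable
operator, the truncation scheme reduces to the single estimate \eqref{eq.key}, which needs neither
an energy space nor ellipticity.

\subsection{Organization of the paper}

Section~\ref{sec2} lists four direct consequences of the definition of $L$. Section~\ref{sec3}
deals with the tail space and the notion of solution. The theorem is proved in Section~\ref{sec4}.

\section{Preliminaries}
\label{sec2}

All functions are Borel, and ``positive'' means ``non-negative''. Integrals with no domain indicated
are over $\R^d$, and $\|\cdot\|_q$ is the norm of $L^q(\R^d)$. We write $\DD(V):=C_c^\infty(V)$,
and $C_b^2$ for the $C^2$ functions that are bounded together with their first two derivatives.
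The operator $L^*$ is given by \eqref{eq.L} with $-b$ and $\nu^*(dy):=\nu(-dy)$ in place of $b$ and
$\nu$. We fix a standard mollifier $0\le j_\eps\in\DD(B_\eps)$ and a cut-off function
\[
\zeta\in\DD(B_2),\qquad 0\le\zeta\le1,\qquad \zeta=1\text{ on }\overline{B_1},
\]
and we put $\zeta_\eps:=\zeta(\cdot/\eps)$. Apart from basic integration theory, the proofs use one
standard fact: a positive distribution on an open set is a positive Radon measure on that set
\cite[Theorem~2.1.7]{Hormander}.

\begin{lemma}
\label{lm.L}
Let $\eta\in\DD(\R^d)$ and $w\in C_b^2(\R^d)$.
\begin{enumerate}
\item[\rm(i)] $\|L^*\eta\|_q\le C\|\eta\|_{W^{2,q}}$ for $q\in\{1,\infty\}$, with $C$ independent
of $\eta$, and $\int wL^*\eta=\int\eta\,Lw$.
\item[\rm(ii)] $L^*[\eta(x-\cdot)](z)=(L\eta)(x-z)$ for $x,z\in\R^d$. In particular, $L^*$ also
satisfies \eqref{eq.scaling}.
\item[\rm(iii)] $L^*\eta(x)=\int\eta(x-y)\,\nu(dy)$ for $x\notin\operatorname{supp}\eta$.
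\item[\rm(iv)] If $w\ge0$ and $\Phi\in C_b^2([0,\infty))$ is concave, then $L[\Phi(w)]\le\Phi'(w)Lw$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Taylor's formula, the integrand in \eqref{eq.L}, as a function of $x$, has $L^q$-norm at most
$C(1\wedge|y|^2)\|w\|_{W^{2,q}}$, and likewise for $L^*\eta$. Since $1\wedge|y|^2$ is
$\nu$-integrable, this gives the bounds in (i) and allows us to integrate first in $x$ on both sides
of the identity in (i). For fixed $y$, that identity is a translation and an integration by parts.
Assertions (ii) and (iii) are read off from \eqref{eq.L}. For (iv), insert
$\nabla[\Phi(w)]=\Phi'(w)\nabla w$ and
\[
\Phi(w(x+y))-\Phi(w(x))\le\Phi'(w(x))\bigl(w(x+y)-w(x)\bigr)
\]
into \eqref{eq.L}.
\end{proof}

\section{Tail spaces and distributional solutions}
\label{sec3}

In this section $V\subset\R^d$ is bounded and open.

\begin{definition}[{\cite[Definition~5.2]{DK}}]
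\label{def.tail}
A function $u$ on $\R^d$ belongs to $\TT(V)$ if, for every compact $K\subset V$,
\begin{equation}
\label{eq.tail}
\int|u(x)|\,\bigl[\nu(B_r^c\cap(K-x))+\nu(B_r^c\cap(x-K))\bigr]\,dx<\infty,
\end{equation}
where $r=r_{K,V}:=(2\operatorname{dist}(K,V^c))\wedge1$.
\end{definition}

Put $\bar\nu:=\nu+\nu^*$. This measure has the form \eqref{eq.polar}, with a measure
$\bar\lambda\neq0$ in place of $\lambda$. By Tonelli's theorem, the integral in \eqref{eq.tail}
equals $I(K,r)$, where
\[
I(E,r):=\int_{B_r^c}\Bigl(\int_{E+y}|u|\Bigr)\,\bar\nu(dy).
\]
Adding to $K$ a point of $V$ close to $\partial V$ makes $r_{K,V}$ as small as we wish. Hence
\[
u\in\TT(V)\iff I(K,r)<\infty\ \text{ for all compact }K\subset V\text{ and all }r>0.
\]
Clearly $L^1(\R^d)\subset\TT(V)$.

\begin{lemma}
\label{lm.puncture}
If $u\in\TT(D_*)\cap L^1_\loc(D_*)$, then $u\in\TT(D)\cap L^1_\loc(D)$.
\end{lemma}

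\begin{proof}
Choose $a>0$ with $\overline{B_{4a}}\subset D$, and let $A:=\{a\le|x|\le4a\}\subset D_*$. If
$2a\le|y|\le3a$, then $B_a\subset A+y$. Therefore
\[
\bar\nu(\{2a\le|y|\le3a\})\int_{B_a}|u|\le I(A,2a)<\infty,
\]
and so $u\in L^1_\loc(D)$. The same inclusion gives $B_a+t\theta\subset A+(t+2a)\theta$ for $t>0$
and $|\theta|=1$. Since $t+2a\le(1+2a/r)t$ for $t\ge r$, it follows that
\[
I(B_a,r)\le\int_{\mathbb S^{d-1}}\int_r^\infty\Bigl(\int_{A+(t+2a)\theta}|u|\Bigr)
\frac{dt}{t^{1+2s}}\,\bar\lambda(d\theta)
\le\Bigl(1+\frac{2a}{r}\Bigr)^{1+2s}I(A,r+2a)<\infty.
\]
Thus $I(K,r)\le I(K\setminus B_a,r)+I(B_a,r)<\infty$ for every compact $K\subset D$ and $r>0$.
\end{proof}

The next lemma turns the values of $u$ outside a subdomain into a positive source term.

\begin{lemma}
\label{lm.exterior}
Let $u\in\TT(V)\cap L^1_\loc(V)$ be positive, let $U\subset\subset V$ be open, and set
\[
g(x):=\int(\mathbf 1_{U^c}u)(x+y)\,\nu(dy),\qquad x\in U.
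\]
Then $0\le g\in L^1_\loc(U)$. For every $\eta\in\DD(U)$ we have $uL^*\eta\in L^1(\R^d)$ and
\[
\int_{U^c}uL^*\eta=\int_Ug\eta.
\]
\end{lemma}

\begin{proof}
For compact $K\subset U$, Tonelli's theorem gives
$\int_Kg\le I(K,\operatorname{dist}(K,U^c))<\infty$. By Lemma~\ref{lm.L}(iii),
\[
\int_{U^c}u|L^*\eta|\le\int_{U^c}u(x)\int|\eta(x-y)|\,\nu(dy)\,dx=\int_Ug|\eta|<\infty,
\]
and the same computation without absolute values gives the identity. On $U$, the function $u$ is
integrable and $L^*\eta$ is bounded.
\end{proof}

In particular, the integrals in the following definition converge.

\begin{definition}
Let $u\in\TT(V)\cap L^1_\loc(V)$ be positive and let $\mu$ be a Radon measure on $V$. The equation
$-Lu=\mu$ in $\DD'(V)$ means that
\[
-\int uL^*\eta=\int_V\eta\,d\mu,\qquad\eta\in\DD(V).
\]
The inequality $-Lu\ge0$ in $\DD'(V)$ means that $\int uL^*\eta\le0$ for all positive
$\eta\in\DD(V)$.
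\end{definition}

\section{Isolated singularities}
\label{sec4}

The following linear statement takes the place of all the potential theory in \cite{DK}.

\begin{proposition}
\label{prop.ext}
Let $R>0$ and let $v\in L^1(\R^d)$ be positive. If $-Lv\ge0$ in $\DD'(B_R\setminus\{0\})$, then
$-Lv\ge0$ in $\DD'(B_R)$.
\end{proposition}

\begin{proof}
For $\eps\in(0,1)$ put
\[
M_\eps:=\eps^{-(d-2s)/2},\qquad
\Phi_\eps(t):=\frac{M_\eps t}{M_\eps+t},\qquad
v_\eps:=v\ast j_\eps,\qquad
w_\eps:=\Phi_\eps(v_\eps).
\]
On $[0,\infty)$ the function $\Phi_\eps$ is concave, $0\le\Phi_\eps'\le1$, and
$0\le\Phi_\eps(t)\le t\wedge M_\eps$. Since $2s<d$, we have $\Phi_\eps(t)\to t$ as $\eps\to0$.
Thus $v_\eps,w_\eps\in C_b^2(\R^d)$, $0\le w_\eps\le M_\eps$, and, by dominated convergence,
\begin{equation}
\label{eq.conv}
\|w_\eps-v\|_1\le\|v_\eps-v\|_1+\|\Phi_\eps(v)-v\|_1\longrightarrow0.
\end{equation}
Let $A_\eps:=\{\eps<|x|<R-\eps\}$. For $x\in A_\eps$, the function $j_\eps(x-\cdot)$ is a positive
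element of $\DD(B_R\setminus\{0\})$. By Fubini's theorem, Lemma~\ref{lm.L}(ii) and the hypothesis,
\[
Lv_\eps(x)=(v\ast Lj_\eps)(x)=\int vL^*[j_\eps(x-\cdot)]\le0.
\]
Lemma~\ref{lm.L}(iv) now shows that $Lw_\eps\le0$ in $A_\eps$.

Fix a positive $\eta\in\DD(B_R)$. For small $\eps$, the positive function $(1-\zeta_\eps)\eta$
vanishes outside $A_\eps$. Hence, by Lemma~\ref{lm.L}(i) and the scaling of $L^*$,
\begin{equation}
\label{eq.key}
\begin{split}
\int w_\eps L^*\eta
&=\int(1-\zeta_\eps)\eta\,Lw_\eps+\int w_\eps L^*[\zeta_\eps\eta]\\
&\le M_\eps\bigl\|L^*[\zeta_\eps\eta]\bigr\|_1
=M_\eps\,\eps^{d-2s}\bigl\|L^*[\zeta\,\eta(\eps\,\cdot)]\bigr\|_1.
\end{split}
\end{equation}
The functions $\zeta\,\eta(\eps\,\cdot)$, $\eps\in(0,1)$, are bounded in $W^{2,1}(\R^d)$, so the
right-hand side is $O(\eps^{(d-2s)/2})$ by Lemma~\ref{lm.L}(i). As $L^*\eta$ is bounded,
\eqref{eq.conv} shows that the left-hand side tends to $\int vL^*\eta$. Therefore
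$\int vL^*\eta\le0$.
\end{proof}

\begin{theorem}
\label{th.main}
Let $u\in\TT(D_*)\cap L^p_\loc(D_*)$ be positive and satisfy \eqref{eq.main}. Then $u$ belongs to
$\TT(D)\cap L^p_\loc(D)$, and for some constant $k\ge0$,
\begin{equation}
\label{eq.dirac}
-Lu=u^p+k\delta_0\quad\text{in }\DD'(D).
\end{equation}
The constant $k$ vanishes when $p\ge d_s$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Localization.}
By Lemma~\ref{lm.puncture}, $u\in\TT(D)\cap L^1_\loc(D)$. Choose $B:=B_R\subset\subset D$ and put
$v:=\mathbf 1_Bu\in L^1(\R^d)$. Lemma~\ref{lm.exterior} provides a positive $g\in L^1_\loc(B)$ with
\begin{equation}
\label{eq.loc}
-\int vL^*\eta=-\int uL^*\eta+\int_Bg\eta,\qquad\eta\in\DD(B).
\end{equation}
In particular, $-Lv=u^p+g\ge0$ in $\DD'(B\setminus\{0\})$.

\medskip
\noindent
\textbf{Step 2. The equation in $D$.}
By Proposition~\ref{prop.ext}, $-Lv$ is a positive distribution on $B$, hence a positive Radon
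measure $\sigma$ on $B$. By Step~1, $\sigma$ has density $u^p+g$ on $B\setminus\{0\}$. Thus
\[
\sigma=(u^p+g)\,dx+k\delta_0,\qquad k:=\sigma(\{0\})\in[0,\infty).
\]
Since $\sigma$ is finite near the origin, $u\in L^p_\loc(D)$. Cancelling $g$ in \eqref{eq.loc}, we
obtain \eqref{eq.dirac} for test functions in $\DD(B)$. It holds for those in $\DD(D_*)$ by
assumption. Every $\eta\in\DD(D)$ is the sum of $\zeta_{R/2}\eta\in\DD(B)$ and
$(1-\zeta_{R/2})\eta\in\DD(D_*)$, so \eqref{eq.dirac} is proved.

\medskip
\noindent
\textbf{Step 3. The case $p\ge d_s$.}
Test \eqref{eq.dirac} with $\zeta_\eps$, where $2\eps<R$. By Lemma~\ref{lm.L}(iii),
$L^*\zeta_\eps\ge0$ outside $B_{2\eps}$. Using this, the scaling of $L^*$, and H\"older's inequality
with $1-1/d_s=2s/d$, we get
\begin{equation}
\label{eq.k}
k\le-\int uL^*\zeta_\eps
\le\|L^*\zeta\|_\infty\,\eps^{-2s}\int_{B_{2\eps}}u
\le C\|u\|_{L^{d_s}(B_{2\eps})},
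\end{equation}
with $C$ independent of $\eps$. If $p\ge d_s$, then $u\in L^{d_s}_\loc(D)$ by Step~2, and the
right-hand side tends to zero with $\eps$. Hence $k=0$.
\end{proof}

\begin{remark}
The form of the nonlinearity matters only at the very end. Let $u\in\TT(D_*)\cap L^1_\loc(D_*)$ be
positive and let $-Lu=\mu$ in $\DD'(D_*)$ for a positive Radon measure $\mu$ on $D_*$. The same
proof shows that $\mu$ is finite near the origin and that $-Lu=\mu+k\delta_0$ in $\DD'(D)$ with
$k\ge0$. By \eqref{eq.k}, $k=0$ whenever $\liminf_{r\to0}r^{-2s}\int_{B_r}u=0$.
\end{remark}

\end{document}
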